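\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
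\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{{[*]}}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}

\begin{document}

\title[Local definitizability without resolvent assumptions]
{Local Definitizability of $T^\adj T$ and $TT^\adj$ without Resolvent Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Philipp, Ran and Wojtylak proved that, for a closed densely defined operator $T$ in a Krein space, $T^\adj T$
is locally definitizable if and only if $TT^\adj$ is, provided both products have non-empty resolvent sets. We
prove this equivalence for every $T$, with the products acting in $\dom T+\ran T^\adj$ and
$\dom T^\adj+\ran T$. Under their assumption both sums are the whole space. If $T^\adj T$ is locally
definitizable in the usual sense, then $TT^\adj$ is always selfadjoint. It is locally definitizable exactly
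when $\dom T^\adj+\ran T$ is the whole space, and it always becomes so in a suitable Krein space completion of
$\dom T^\adj$. Its resolvent set can be empty, which answers a question of the three authors. We also
determine, in terms of $\dom T$, when $TT^\adj$ is locally definitizable without a singularity at infinity.
\end{abstract}

\maketitle

\section*{Introduction}
Let $T$ be a closed and densely defined operator in a Krein space $\calK$. Following Ran and Wojtylak
\cite{rw}, Philipp, Ran and Wojtylak \cite{prw} compared $T^\adj T$ with $TT^\adj$ under the conditions
\begin{itemize}
\item[(t1)] both products are selfadjoint in $\calK$;
\item[(t2)] both products have non-empty resolvent sets.
\end{itemize}
They showed that (t2) implies (t1). Their main result \cite[Theorem 2.9]{prw} states that, under (t2), one
product is definitizable over a domain $\Omega\subset\ol\C$ if and only if the other is. They asked whether it
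can happen that (t1) holds and exactly one of the two resolvent sets is empty \cite[Remark 2.3]{prw}. The
purpose of this paper is to remove (t2) and to answer this question. The starting point is that, for every
$\la$, the ranges of $T^\adj T-\la$ and $TT^\adj-\la$ lie in
$$
\calD_1=\dom T+\ran T^\adj\qquad\text{and}\qquad\calD_2=\dom T^\adj+\ran T,
$$
respectively. These are Hilbert spaces in a natural norm, and both equal $\calK$ when (t2) holds.

The paper has two sections. The first concerns closed operators $A$ and $B$ between Banach spaces. We show that,
in the corresponding spaces, $AB$ and $BA$ always have the same non-zero spectrum and the same Fredholm
properties (Theorem \ref{t:AB}). In the original spaces this was known when both resolvent sets are non-empty
\cite{hkm,hm,prw}. We also show that a single point in $\rho(BA)$ forces $(AB)'=B'A'$ (Theorem \ref{t:adj}).

The second section contains the main result, Theorem \ref{t:main}: {\it for every closed and densely defined
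$T$, the operator $T^\adj T$ is definitizable over $\Omega$ in $\calD_1$ if and only if $TT^\adj$ is
definitizable over $\Omega$ in $\calD_2$.} The order of growth of the resolvent changes by at most one, and this
bound is attained. Suppose now that $T^\adj T$ is definitizable over $\Omega$ in $\calK$ itself, and assume
nothing about $TT^\adj$. Then $TT^\adj$ is selfadjoint, and it is definitizable over $\Omega$ in $\calK$ if and
only if $\calD_2=\calK$ (Corollary \ref{c:main}). In all cases it gives rise to an operator definitizable over
$\Omega$ in a Krein space completion of $\dom T^\adj$ (Theorem \ref{t:compl}). Finally, let
$\infty\in\Omega$ and let $J$ be a fundamental symmetry. Then $\dom T=\dom|JT^\adj T|^{1/2}$ if and only if
$TT^\adj$ is definitizable over $\Omega$ in $\calK$ and has no singular critical point at infinity (Theorem
\ref{t:infty}).

The change of spaces cannot be avoided: in $\calK$ the theorem of \cite{prw} becomes false if (t2) is deleted,
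or even if it is replaced by (t1). The following example shows this. After interchanging $T$ and $T^\adj$, it
answers the question of \cite{prw} in the affirmative.

\begin{ex}\label{e:one}
Equip $\calK=\ell^2(\C^2)$ with the fundamental symmetry $J=\bigoplus_{n\ge1}J_0$, where
$J_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. With maximal domains, let
$$
T=\bigoplus_{n\ge1}\begin{pmatrix}n&n\\1&1\end{pmatrix},\qquad\text{so that}\qquad
T^\adj=\bigoplus_{n\ge1}\begin{pmatrix}1&n\\1&n\end{pmatrix}.
$$
Writing $x=(a_n,b_n)_{n\ge1}$, we have $x\in\dom T$ if and only if $(n(a_n+b_n))\in\ell^2$, and
$x\in\dom T^\adj$ if and only if $(nb_n)\in\ell^2$. It follows that
$$
T^\adj T=\bigoplus_{n\ge1}\begin{pmatrix}2n&2n\\2n&2n\end{pmatrix},\qquad
TT^\adj=\bigoplus_{n\ge1}\begin{pmatrix}2n&2n^2\\2&2n\end{pmatrix},
$$
again with maximal domains. Hence (t1) holds. The operator $T^\adj T$ is non-negative in $\calK$ and has spectrum
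$\{0,4,8,\dots\}$, so it is definitizable. But $\ran T\subset\dom T^\adj\ne\calK$. Thus $TT^\adj-\la$ is never
surjective, and $\sigma(TT^\adj)=\C$.
\end{ex}

In fact every unbounded selfadjoint operator with non-empty resolvent set occurs as $T^\adj T$ in such an
example, and Pontryagin spaces are the only Krein spaces which contain none (Theorem \ref{t:sharp}).

A two-sided resolvent condition is also the standing assumption in the later work \cite{adp} on products of
selfadjoint operators, where sufficient conditions for it are given. A recent survey of the relation between
$AB$ and $BA$ is \cite{dg}. Numbers of statements in \cite{prw} refer to the arXiv version.

\section{On the products $AB$ and $BA$ in their natural spaces}
For a linear operator $S$ in a Banach space $\calX$, the resolvent set $\rho(S)$ consists of those $\la\in\C$ for
which $S-\la$ maps $\dom S$ bijectively onto $\calX$ with bounded inverse. It is open, and its complement is the
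spectrum $\sigma(S)$. We write $L(\calX,\calY)$ for the space of bounded operators from $\calX$ to $\calY$.

In this section $A$ is a closed and densely defined operator from a Banach space $\calX$ to a Banach space
$\calY$, and $B$ is such an operator from $\calY$ to $\calX$. Their domains carry the graph norms
$\|u\|_A^2=\|u\|^2+\|Au\|^2$ and $\|v\|_B^2=\|v\|^2+\|Bv\|^2$. Put
$$
\calX_0:=\dom A+\ran B,\qquad \|x\|_0^2:=\inf\{\|u\|_A^2+\|v\|_B^2:\ x=u+Bv\},
$$
and define $\calY_0:=\dom B+\ran A$ and its norm $\|\cdot\|_0$ symmetrically. Both are quotients of
$\calV:=\dom A\times\dom B$ by closed subspaces. Hence they are Banach spaces, and they are Hilbert spaces if
$\calX$ and $\calY$ are. The inclusions $\dom A\subset\calX_0\subset\calX$ and $\dom B\subset\calY_0\subset\calY$
are continuous, and $A:\dom A\to\calY_0$ and $B:\dom B\to\calX_0$ are bounded.

The domain and the range of $BA$ lie in $\calX_0$. So $BA$, with unchanged domain, is also an operator in
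$\calX_0$. We denote its resolvent set and spectrum there by $\rho_0(BA)$ and $\sigma_0(BA)$. The same notation
is used for $AB$ in $\calY_0$.

\begin{lem}\label{l:alt}
If $\calX_0\ne\calX$, then $BA-\la$ is not onto $\calX$ for any $\la\in\C$. If $\calX_0=\calX$, then the two
norms are equivalent and $\rho(BA)=\rho_0(BA)$.
\end{lem}
\begin{proof}
The first claim follows from $\ran(BA-\la)\subset\calX_0$, the second from the open mapping theorem.
\end{proof}

When $\rho(AB)$ and $\rho(BA)$ are non-empty, the next theorem reduces to results of \cite{hkm,hm} and
\cite[Theorem 1.5]{prw}. The statement on kernels is \cite[Lemma 1.1]{prw}. Operator matrices were already used
for this problem in \cite{hkm,hm}; what is new is the choice of the target space.

\begin{thm}\label{t:AB}
For every $\la\in\C\setminus\{0\}$ the following holds.
\begin{itemize}
\item[(i)] The kernels of $BA-\la$ and $AB-\la$ are linearly isomorphic, and so are the quotients
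$\calX_0/\ran(BA-\la)$ and $\calY_0/\ran(AB-\la)$.
\item[(ii)] $\ran(BA-\la)$ is closed (dense) in $\calX_0$ if and only if $\ran(AB-\la)$ is closed (dense) in
$\calY_0$.
\item[(iii)] $\la\in\rho_0(BA)$ if and only if $\la\in\rho_0(AB)$. In this case
$$
A(BA-\la)^{-1}\in L(\calX_0,\calY_0)\quad\text{and}\quad B(AB-\la)^{-1}\in L(\calY_0,\calX_0).
$$
\end{itemize}
\end{thm}
\begin{proof}
Consider the bounded operator
$$
M:\calV\to\calX_0\times\calY_0,\qquad M(u,v):=(Bv-\la u,\ Au-v).
$$
Directly from the definition,
\begin{align}
M(u,v)=(x,0)\ &\Longleftrightarrow\ u\in\dom BA,\quad v=Au,\quad (BA-\la)u=x,\label{e:M1}\\
M(u,v)=(0,y)\ &\Longleftrightarrow\ v\in\dom AB,\quad u=\la^{-1}Bv,\quad (AB-\la)v=\la y.\label{e:M2}
\end{align}
Thus both kernels are isomorphic to $\ker M$. The bounded operator
$$
\Phi:\calX_0\times\calV\to\calX_0\times\calY_0,\qquad \Phi(x,w):=(x,0)+Mw,
$$
is surjective, because every element of $\calY_0$ has the form $Au-v$. Hence $\Phi$ is open. By \eqref{e:M1},
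$$
\Phi^{-1}(\ran M)=\ran(BA-\la)\times\calV.
$$
Therefore $\calX_0/\ran(BA-\la)$ is isomorphic to $(\calX_0\times\calY_0)/\ran M$, and $\ran(BA-\la)$ is closed
(dense) if and only if $\ran M$ is. Since $\la\ne0$, every element of $\calX_0$ has the form $Bv-\la u$. So the
same argument, with the map $(y,w)\mapsto(0,y)+Mw$ and \eqref{e:M2}, applies to $AB-\la$. This proves (i) and
(ii).

If $\la$ belongs to $\rho_0(BA)$ or to $\rho_0(AB)$, then $M$ is bijective by the above, and $M^{-1}$ is bounded.
By \eqref{e:M1} and \eqref{e:M2},
$$
M^{-1}=\begin{pmatrix}(BA-\la)^{-1}&B(AB-\la)^{-1}\\ A(BA-\la)^{-1}&\la(AB-\la)^{-1}\end{pmatrix}.
$$
As $\calV$ is continuously contained in $\calX_0\times\calY_0$, (iii) follows.
\end{proof}

For $\la\in\rho_0(BA)\setminus\{0\}$ we write $R_1(\la):=(BA-\la)^{-1}$ and $R_2(\la):=(AB-\la)^{-1}$. These are
bounded operators in $\calX_0$ and $\calY_0$, respectively. The usual commutation formulas remain valid for them.

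\begin{lem}\label{l:comm}
Let $\la,\mu\in\rho_0(BA)\setminus\{0\}$, and put $F:=AR_1(\mu)$ and $G:=BR_2(\mu)$. Then for $u\in\dom A$ and
$v\in\dom B$ we have
\begin{gather}
R_2(\la)Au=AR_1(\la)u,\qquad R_1(\la)Bv=BR_2(\la)v,\label{e:inter}\\
\la R_2(\la)v=AR_1(\la)Bv-v.\label{e:comm}
\end{gather}
Moreover, on $\calY_0$,
\begin{equation}\label{e:exp}
\la R_2(\la)=\mu R_2(\mu)+(\la-\mu)FG+(\la-\mu)^2FR_1(\la)G.
\end{equation}
\end{lem}
\begin{proof}
For $w:=R_1(\la)u$ we have $BAw=u+\la w\in\dom A$. Hence $Aw\in\dom AB$ and $(AB-\la)Aw=Au$. This is the first
formula in \eqref{e:inter}, and the second is symmetric to it. Applying $A$ to the second gives \eqref{e:comm}.
By \eqref{e:inter},
$$
FG=ABR_2(\mu)^2,\qquad FR_1(\la)G=ABR_2(\mu)R_2(\la)R_2(\mu).
$$
So \eqref{e:exp} is obtained by applying $AB$ to the identity
\[
R_2(\la)=R_2(\mu)+(\la-\mu)R_2(\mu)^2+(\la-\mu)^2R_2(\mu)R_2(\la)R_2(\mu).\qedhere
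\]
\end{proof}

We return to the original spaces, and denote Banach space adjoints by a prime. The following formula is known
when both resolvent sets are non-empty; see \cite{hkm,hm} and \cite[Proposition 1.4]{prw}.

\begin{thm}\label{t:adj}
If $\rho(BA)\ne\emptyset$, then $AB$ is densely defined in $\calY$ and $(AB)'=B'A'$.
\end{thm}
\begin{proof}
Choose $\mu\in\rho(BA)\setminus\{0\}$. Then $\calX_0=\calX$ and $\mu\in\rho_0(AB)$, and $F=AR_1(\mu)$ belongs to
$L(\calX,\calY)$. Let $\varphi,\psi\in\calY'$ satisfy
\begin{equation}\label{e:phipsi}
\varphi((AB-\mu)w)=\psi(w),\qquad w\in\dom AB.
\end{equation}
Then $\varphi(y)=\psi(R_2(\mu)y)$ for all $y\in\calY_0$. Put $\xi:=F'\psi\in\calX'$. For $y=Au$, formula
\eqref{e:inter} gives $\varphi(Au)=\xi(u)$. For $y=v\in\dom B$, formula \eqref{e:comm} gives
$\mu\varphi(v)=\xi(Bv)-\psi(v)$. Consequently,
\begin{equation}\label{e:xi}
\varphi\in\dom A',\quad A'\varphi=\xi,\qquad \xi\in\dom B',\quad B'\xi=\psi+\mu\varphi.
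\end{equation}
If $\psi$ vanishes on $\dom AB$, then \eqref{e:phipsi} holds with $\varphi=0$, and \eqref{e:xi} yields $\xi=0$
and $\psi=0$. Thus $\dom AB$ is dense. Now \eqref{e:xi} shows that $(AB)'\subset B'A'$. The opposite inclusion
always holds.
\end{proof}

\section{Local spectral properties of $T^\adj T$ and $TT^\adj$ in the general case}
It is convenient to allow two spaces. From now on $\calK_1$ and $\calK_2$ are Krein spaces with fundamental
symmetries $J_1$ and $J_2$. Both inner products are written $\product$. Norms and the adjoint ${}^*$ refer to
the scalar products $[J_j\,\cdot\,,\cdot]$. Let $T$ be a closed and densely defined operator from $\calK_1$ to
$\calK_2$, so that $T^\adj=J_1T^*J_2$. We put
$$
S_1:=T^\adj T,\quad S_2:=TT^\adj,\quad \calD_1:=\dom T+\ran T^\adj,\quad \calD_2:=\dom T^\adj+\ran T,
$$
and apply Section 1 with $A=T$ and $B=T^\adj$. Thus $\calD_j$ is a Hilbert space with norm $\|\cdot\|_0$, which
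is continuously and densely contained in $\calK_j$. The form $\product$ is bounded on $\calD_j$, and $S_j$ is
symmetric with respect to it.

Our first result separates the implication (t2)$\Rightarrow$(t1) of \cite[Theorem 2.1]{prw} into two one-sided
statements.

\begin{thm}\label{t:sa}
If one of the operators $T^\adj T$ and $TT^\adj$ has non-empty resolvent set, then the other one is selfadjoint.
\end{thm}
\begin{proof}
Let $\rho(S_1)\ne\emptyset$, and identify each $\calK_j$ conjugate-linearly with its dual by means of
$\product$. By Theorem \ref{t:adj}, $S_2$ is densely defined and $S_2^\adj=(T^\adj)^\adj T^\adj=S_2$. For the
other case, interchange $T$ and $T^\adj$.
\end{proof}

In the next two definitions $\calH$ is a Hilbert space with a bounded Hermitian form $\product$, and $S$ is an
operator in $\calH$ which is symmetric with respect to this form. Sign types were introduced in this generality in
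\cite{lmm} for bounded operators; see \cite{adp} for unbounded ones.

\begin{defn}
A point $\la$ belongs to $\sap(S)$ if there are $x_n\in\dom S$ with $\|x_n\|=1$ and $(S-\la)x_n\to0$. It belongs
to $\sigma_{++}(S)$ (to $\sigma_{--}(S)$) if, in addition, every such sequence satisfies $\liminf[x_n,x_n]>0$
(respectively, $\limsup[x_n,x_n]<0$). A set $\Delta$ is of {\it positive} ({\it negative}) {\it type} if
$\Delta\cap\sigma(S)$ is contained in $\sigma_{++}(S)$ (in $\sigma_{--}(S)$). In either case it is of {\it
definite type}.
\end{defn}

Throughout, $\Omega$ is a domain in $\ol\C=\C\cup\{\infty\}$ which meets $\R$, is symmetric with respect to
$\ol\R=\R\cup\{\infty\}$, and has simply connected intersections with the two open half-planes.

\begin{defn}\label{d:locdef}
The operator $S$ is {\it definitizable over $\Omega$ in $\calH$} if the following holds.
\begin{itemize}
\item[(i)] The spectral points of $S$ in $\Omega\setminus\ol\R$ are poles of the resolvent and do not accumulate
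in $\Omega$.
\item[(ii)] For every compact $\Delta\subset\Omega\cap\ol\R$ there are $m\ge1$, $c>0$ and a neighborhood $\calU$
of $\Delta$ in $\ol\C$ such that $\calU\setminus\ol\R\subset\rho(S)$ and
$$
\|(S-\la)^{-1}\|\le c\,\frac{(1+|\la|)^{2m-2}}{|\Im\la|^m},\qquad\la\in\calU\setminus\ol\R.
$$
We then say that the resolvent has {\it order $m$} near $\Delta$.
\item[(iii)] Every $t\in\Omega\cap\ol\R$ has a connected open neighborhood $I$ in $\ol\R$ such that each component
of $I\setminus\{t\}$ is of definite type.
\end{itemize}
\end{defn}

By (i), $\rho(S)$ contains a pair of conjugate non-real points. So if $\calH$ is a Krein space, then $S$ is
selfadjoint, and we recover the definition of Jonas \cite{j03} which is used in \cite{prw}.

The following proposition extends \cite[Proposition 2.7(i)--(iii)]{prw}, and its proof follows the one given
there.

\begin{prop}\label{p:sign}
Let $\rho_0(S_1)\ne\emptyset$ and consider $S_j$ in $\calD_j$, $j=1,2$. Then for $\la>0$ we have
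$\la\in\sigma_{\pm\pm}(S_1)$ if and only if $\la\in\sigma_{\pm\pm}(S_2)$. For $\la<0$ we have
$\la\in\sigma_{\pm\pm}(S_1)$ if and only if $\la\in\sigma_{\mp\mp}(S_2)$.
\end{prop}
\begin{proof}
All limits are taken in the norms $\|\cdot\|_0$. Fix $\mu\in\rho_0(S_1)\setminus\{0\}$, and let $F$ and $G$ be as
in Lemma \ref{l:comm}. Let $\la\in\R\setminus\{0\}$ and $x_n\in\dom S_1$ satisfy $\|x_n\|_0=1$ and
$(S_1-\la)x_n\to0$. In particular, $\la\ne\mu$. Put
$$
w_n:=(\la-\mu)R_1(\mu)x_n,\qquad y_n:=Tw_n=(\la-\mu)Fx_n.
$$
Then $(y_n)$ is bounded, $y_n\in\dom S_2$ by \eqref{e:inter}, and
\begin{gather*}
x_n-w_n=R_1(\mu)(S_1-\la)x_n\to0,\\
(S_2-\la)y_n=(\la-\mu)F(S_1-\la)x_n\to0,\\
T^\adj y_n=S_1w_n=\la w_n+(\la-\mu)(x_n-w_n)=\la x_n+o(1).
\end{gather*}
Hence $Gy_n=R_1(\mu)T^\adj y_n=\la(\la-\mu)^{-1}x_n+o(1)$, and so $\liminf\|y_n\|_0>0$. Furthermore,
$$
[y_n,y_n]=[T^\adj y_n,w_n]=\la[x_n,x_n]+o(1).
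$$
Thus $\la\in\sap(S_2)$. By symmetry, $\sap(S_1)$ and $\sap(S_2)$ have the same non-zero real points. The last
formula shows that if $\la$ is of definite type for $S_2$, then it is of definite type for $S_1$, with the sign
multiplied by $\sgn\la$. The converse follows by symmetry.
\end{proof}

We can now prove the main theorem. Under (t2) we have $\calD_j=\calK_j$ by Lemma \ref{l:alt}, so it contains
\cite[Theorem 2.9]{prw}.

\begin{thm}\label{t:main}
Let $T$ be any closed and densely defined operator from $\calK_1$ to $\calK_2$. Then $T^\adj T$ is definitizable
over $\Omega$ in $\calD_1$ if and only if $TT^\adj$ is definitizable over $\Omega$ in $\calD_2$.

In this case, if one of the resolvents has order $m$ near a compact set $\Delta\subset\Omega\cap\ol\R$, then the
other has order $m+1$ near $\Delta$, and it has order $m$ if $0,\infty\notin\Delta$.
\end{thm}
\begin{proof}
By symmetry it suffices to assume that $S_1$ is definitizable over $\Omega$ in $\calD_1$. Fix
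$\mu\in\rho_0(S_1)\setminus\{0\}$. By Theorem \ref{t:AB} the sets $\sigma_0(S_1)$ and $\sigma_0(S_2)$ agree away
from zero. By \eqref{e:exp}, at a non-real pole of $R_1$ the function $R_2$ has at most a pole. So condition (i)
of Definition \ref{d:locdef} holds for $S_2$. In condition (iii) we may shrink $I$ so that each component of
$I\setminus\{t\}$ lies in $(0,\infty)$ or in $(-\infty,0)$. Then Proposition \ref{p:sign} gives (iii) for $S_2$.

Let $R_1$ have order $m$ near $\Delta$, with neighborhood $\calU$. Since $m\ge1$, we have
$1+|\la|\le(1+|\la|)^{2m}|\Im\la|^{-m}$. Hence \eqref{e:exp} yields, for $\la\in\calU\setminus\ol\R$,
$$
\|R_2(\la)\|\le\frac{c_1}{|\la|}\Big(1+|\la|+(1+|\la|)^2\|R_1(\la)\|\Big)
\le c_2\,\frac{(1+|\la|)^{2m}}{|\la|\,|\Im\la|^{m}},
$$
where the operator norms are those of $\calD_2$ and $\calD_1$. As $|\la|\ge|\Im\la|$, this gives order $m+1$. If
$0,\infty\notin\Delta$, we may take $\calU$ relatively compact in $\C\setminus\{0\}$, and we obtain order $m$.
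\end{proof}

The theorem applies even if both products have empty resolvent sets in the Krein spaces. An instance is
$T\oplus T^\adj$ with $T$ from Example \ref{e:one}. If one product is locally definitizable in the usual sense, we
obtain the following complete description of the other.

\begin{cor}\label{c:main}
Let $T^\adj T$ be definitizable over $\Omega$ in $\calK_1$. Then $TT^\adj$ is selfadjoint in $\calK_2$ and
definitizable over $\Omega$ in $\calD_2$. Moreover, the following statements are equivalent:
\begin{itemize}
\item[(a)] $TT^\adj$ is definitizable over $\Omega$ in $\calK_2$;
\item[(b)] $\ran(TT^\adj-\la)=\calK_2$ for some $\la\in\C$;
\item[(c)] $\dom T^\adj+\ran T=\calK_2$.
\end{itemize}
If they fail, then $\sigma(TT^\adj)=\C$, and $\rho(T^\adj T)\setminus\{0\}$ lies in the continuous spectrum of
$TT^\adj$. They hold if $T^\adj T$ is bounded, if $\ran T$ has finite codimension, or if $\calK_2$ is a
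Pontryagin space.
\end{cor}
\begin{proof}
By Lemma \ref{l:alt} we have $\calD_1=\calK_1$. So the first sentence follows from Theorems \ref{t:sa} and
\ref{t:main}. Clearly (a) implies (b), and Lemma \ref{l:alt} gives (b)$\Rightarrow$(c)$\Rightarrow$(a). For
$\la\in\rho(S_1)\setminus\{0\}$, the operator $S_2-\la$ is injective and has the dense range $\calD_2$, by Theorem
\ref{t:AB}. This proves the claim on the spectrum.

If $S_1$ is bounded, then $\dom T=\calK_1$, so $T$ is bounded and $\dom T^\adj=\calK_2$. If $\ran T$ has finite
codimension, then it is closed, and the dense subspace $\dom T^\adj$ is mapped onto $\calK_2/\ran T$ by the
quotient map. In both cases (c) holds. Finally, a selfadjoint operator in a Pontryagin space has non-empty
resolvent set \cite{l}, which gives (b).
\end{proof}

Next we show that boundedness is the only condition on $T^\adj T$ alone which guarantees (a)--(c), and that the
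condition on the space cannot be relaxed either. By a Pontryagin space we mean a Krein space in which one of the
two components of a fundamental decomposition is finite-dimensional.

\begin{thm}\label{t:sharp}
\begin{itemize}
\item[(i)] Let $S$ be an unbounded selfadjoint operator in a Krein space $\calK_1$ with $\rho(S)\ne\emptyset$.
Then there are a Krein space $\calK_2$ and a closed and densely defined operator $T$ from $\calK_1$ to $\calK_2$
such that $T^\adj T=S$, the operator $TT^\adj$ is selfadjoint, and $\sigma(TT^\adj)=\C$.
\item[(ii)] In every Krein space which is not a Pontryagin space there is a closed and densely defined operator
$T$ satisfying {\rm(t1)} such that $T^\adj T$ is definitizable and $\sigma(TT^\adj)=\C$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Let $\calK_2:=\calK_1\times\calK_1$ with the inner product
\begin{equation}\label{e:flip}
[(u,v),(u',v')]:=[u,v']+[v,u'].
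\end{equation}
This is a Krein space with fundamental symmetry $(u,v)\mapsto(J_1v,J_1u)$. The operator $Tx:=(\frac12Sx,x)$,
$x\in\dom S$, is closed. From $[Tx,(u,v)]=\frac12[Sx,v]+[x,u]$ we get
$$
\dom T^\adj=\calK_1\times\dom S,\qquad T^\adj(u,v)=u+\tfrac12Sv.
$$
Hence $T^\adj T=S$ and $\calD_2=\calK_1\times\dom S\ne\calK_2$. Now apply Theorem \ref{t:sa} and Lemma
\ref{l:alt}.

(ii) Choose an orthonormal sequence in each component of a fundamental decomposition. Together they span an
orthocomplemented subspace isometrically isomorphic to the space of Example \ref{e:one}. Transfer the operator of
that example to this subspace, and extend it by zero on the orthogonal complement.
\end{proof}

When $\calD_2\ne\calK_2$, definitizability in a Krein space can be restored by completing $\dom T^\adj$
differently. We use the Heinz inequality \cite{k} in the following form. If $P\ge0$ and $X$ are bounded operators
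in a Hilbert space and $\|PXx\|\le c\|Px\|$ for all $x$, then
\begin{equation}\label{e:heinz}
\|P^{1/2}Xx\|\le(c\,\|X\|)^{1/2}\,\|P^{1/2}x\|\qquad\text{for all }x.
\end{equation}
The Krein space induced by a Gram operator, and the lifting of bounded operators to it, are standard tools; see
\cite{cg}.

\begin{thm}\label{t:compl}
Let $T^\adj T$ be definitizable over $\Omega$ in $\calK_1$. Then there is a Krein space $\wh\calK_2$ which
contains $(\dom T^\adj,\product)$ as a dense subspace and has the following properties.
\begin{itemize}
\item[(i)] The restriction of $T$ to $\dom(T^\adj T)$ is closable as an operator from $\calK_1$ to $\wh\calK_2$,
and its closure $\wh T$ satisfies $\wh T^\adj\wh T=T^\adj T$.
\item[(ii)] $\wh T\wh T^\adj$ is definitizable over $\Omega$ in $\wh\calK_2$. It is the closure in $\wh\calK_2$
of the restriction of $TT^\adj$ to $\dom(T^\adj TT^\adj)$.
\item[(iii)] If $\calD_2=\calK_2$, then $\wh\calK_2=\calK_2$ and $\wh T\wh T^\adj=TT^\adj$.
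\end{itemize}
\end{thm}
\begin{proof}
Let $\calH$ be the closure of $\dom T^\adj$ in $\calD_2$. Write $[x,y]=(Wx,y)_0$ on $\calH$, with $W$ bounded and
selfadjoint. As $\calH$ is dense in $\calK_2$, the operator $W$ is injective. Let $\wh\calK_2$ be the completion
of $\calH$ in the norm $\||W|^{1/2}\cdot\|_0$. The form $\product$ extends to $\wh\calK_2$ and makes it a Krein
space, with the extension of $\sgn W$ as a fundamental symmetry. The space $\calH$ is continuously and densely
contained in $\wh\calK_2$, so $\dom T^\adj$ is dense in $\wh\calK_2$.

(i) The operator $T_0:=T|\dom S_1$ is densely defined and takes its values in $\dom T^\adj\subset\wh\calK_2$. Its
adjoint extends $T^\adj$ and is therefore densely defined in $\wh\calK_2$. Hence $T_0$ is closable, and
$T^\adj\subset\wh T^\adj$. Thus $\wh T^\adj\wh T$ is a symmetric extension of the selfadjoint operator $S_1$, and
so equals $S_1$.

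(ii) By Theorem \ref{t:sa}, $\wh S_2:=\wh T\wh T^\adj$ is selfadjoint, and in particular closed. Choose
$\mu\in\rho(S_1)\setminus\{0\}$, so that also $\ol\mu\in\rho(S_1)$. The operators $R_2(\mu)$ and $R_2(\ol\mu)$ map
$\calD_2$ into $\dom S_2\subset\calH$. Hence they restrict to bounded operators $X$ and $Y$ in $\calH$. The
symmetry of $S_2$ gives $[Xx,y]=[x,Yy]$, that is, $WX=Y^*W$ with the adjoint taken in $\calH$. Therefore
$\||W|Xx\|_0\le\|Y\|\,\||W|x\|_0$. By \eqref{e:heinz}, $X$ is bounded in the norm of $\wh\calK_2$.

By \eqref{e:inter}, $X$ maps $\dom T^\adj$ into $\dom(S_1T^\adj)$. It maps onto this set, because $S_2-\mu$ maps
$\dom(S_1T^\adj)$ into $\dom T^\adj$. On $\dom(S_1T^\adj)$ the operators $\wh S_2$ and $S_2$ agree. Thus
$$
(\wh S_2-\mu)Xv=v,\qquad v\in\dom T^\adj.
$$
Since $X$ is bounded, $\dom T^\adj$ is dense and $\wh S_2$ is closed, $\wh S_2-\mu$ is onto $\wh\calK_2$. Corollary
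\ref{c:main}, applied to $\wh T$, shows that $\wh S_2$ is definitizable over $\Omega$ in $\wh\calK_2$. By Theorem
\ref{t:AB} we have $\mu\in\rho(\wh S_2)$. Hence $(\wh S_2-\mu)^{-1}\dom T^\adj=\dom(S_1T^\adj)$ is a core for
$\wh S_2$.

(iii) In this case $\calH=\calK_2$ with an equivalent norm, so $W$ is boundedly invertible and
$\wh\calK_2=\calK_2$. The resolvents of $\wh S_2$ and $S_2$ at $\mu$ agree on the dense set $\dom T^\adj$.
\end{proof}

We turn to the point infinity. Let $S$ be definitizable over $\Omega$ in a Krein space $\calK$, and let
$\infty\in\Omega$. Choose $r>1$ such that $(r-1,\infty)$ and $(-\infty,1-r)$ lie in $\Omega$ and are of definite
type. Denote their signs by $\eps_+$ and $\eps_-$; a half-line without spectrum may be given either sign. Let $E$
be the local spectral function of $S$, and put, for integers $n>r$,
$$
E_n^+:=E([r,n]),\quad E_n^-:=E([-n,-r]),\quad E_n:=E_n^++E_n^-,\quad E_\infty:=E(\ol\R\setminus(-r,r)).
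$$
We use the following facts from \cite[Section 3.4 and Remark 4.9]{j03}; see also \cite[Section 2]{bpt}. The
function $E$ is additive and multiplicative. Its values are bounded selfadjoint projections which commute with the
resolvent, and $\sigma(S|E(\Delta)\calK)\subset\ol\Delta$. The ranges of $E_n^\pm$ and $I-E_\infty$ lie in
$\dom S$. The space $E_n^\pm\calK$ is a Hilbert space with respect to $\eps_\pm\product$, and $E_n^\pm$ is given by
Stone's formula, as an iterated strong limit of integrals of the resolvent.

Infinity is a {\it critical point} of $S$ if the signs cannot be chosen equal. It is a {\it singular} critical
point if, in addition, the projections $E_n^\pm$ are not uniformly bounded. The next lemma is standard for
definitizable operators, cf.\ \cite{l}; we include a proof.

\begin{lem}\label{l:core}
Let $\calL:=\bigcup_nE_n\calK$. Then $\calL+(I-E_\infty)\calK$ is a core for $S$. If $\eps_+=\eps_-$, then
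$\sup_n\|E_n^\pm\|<\infty$.
\end{lem}
\begin{proof}
Let $z\in E_\infty\calK$ be orthogonal to $\calL$. Then $z\in E(\ol\R\setminus[-n,n])\calK$ for all $n$. So
$f(\la):=(S|E_\infty\calK-\la)^{-1}z$ extends to an entire function. Let $m$ be an integer order of the resolvent
near $\infty$. On the circle $|\la|=s$ we have $|\la^2-s^2|=2s|\Im\la|$. The maximum principle for
$(\la^2-s^2)^mf(\la)$ therefore gives $\|f(\la)\|\le c\,s^{m-2}$ for $|\la|\le s/2$ and large $s$. Hence $f$ is a
polynomial. Its coefficients lie in $\dom S$, and comparing leading coefficients in $(S-\la)f(\la)=z$ gives $f=0$
and $z=0$. Thus $\calL$ is dense in the Krein space $E_\infty\calK$.

The subspace $\calL+(I-E_\infty)\calK$ of $\dom S$ is dense in $\calK$ and invariant under the resolvent, so it is
a core. If $\eps_+=\eps_-$, then $\calL$ is semidefinite. Hence $E_\infty\calK$ is a Hilbert space with respect to
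$\eps_+\product$, and the $E_n^\pm$ act in it as orthogonal projections.
\end{proof}

In particular, infinity is not a singular critical point if and only if $\sup_n\|E_n^\pm\|<\infty$. The last
theorem gives a condition for (a)--(c) in Corollary \ref{c:main} which involves only $T^\adj T$ and $\dom T$. It
also complements \cite[Theorem 2.10(v)]{prw}. The link between regularity at infinity and domains of square roots
is due to \'Curgus \cite{c}. For closed non-semibounded forms in a Hilbert space, the counterpart of (ii) was
proved by Fleige, Hassi and de Snoo \cite{fhs}; see also \cite{gkmv}. Here $\calK_1$ may be indefinite,
definitizability is only local, and no closedness of the form $[T\cdot,T\cdot]$ is assumed.

\begin{thm}\label{t:infty}
Let $T^\adj T$ be definitizable over $\Omega$ in $\calK_1$, and consider the condition
\begin{equation}\label{e:kato}
\dom|J_1T^\adj T|^{1/2}\subset\dom T.
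\end{equation}
\begin{itemize}
\item[(i)] If \eqref{e:kato} holds, then it is an equality, and $TT^\adj$ is definitizable over $\Omega$ in
$\calK_2$.
\item[(ii)] Let $\infty\in\Omega$. Then \eqref{e:kato} holds if and only if $TT^\adj$ is definitizable over
$\Omega$ in $\calK_2$ and infinity is not a singular critical point of $TT^\adj$.
\end{itemize}
\end{thm}
\begin{proof}
The operator $J_1S_1$ is selfadjoint in the Hilbert space $\calK_1$. Put $\Lambda:=(I+|J_1S_1|)^{1/2}$. Then
$\dom\Lambda^2=\dom S_1$, and $|[S_1x,x]|\le\|\Lambda x\|^2$ for $x\in\dom S_1$. Fix
$\mu\in\rho(S_1)\setminus\{0\}$.

(i) By \eqref{e:kato} and the closed graph theorem, $C:=T\Lambda^{-1}$ is bounded. Moreover,
$\Lambda^{-1}J_1T^\adj\subset C^*J_2$. Suppose that a bounded operator $X$ in $\calK_1$ and its adjoint $X^\adj$
both map into $\dom S_1$, with $\|\Lambda^2X\|\le c$ and $\|\Lambda^2X^\adj\|\le c$. We claim that there is a
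bounded operator $Y$ with $\|Y\|\le c$ such that
\begin{equation}\label{e:Y}
XT^\adj\subset\Lambda^{-1}YC^*J_2,\qquad\text{and hence}\qquad TXT^\adj\subset CYC^*J_2.
\end{equation}
Indeed, $Z:=\Lambda^2XJ_1$ satisfies $\|Z\|\le c$ and
$\Lambda^{-2}Z=XJ_1=(\Lambda^2X^\adj J_1)^*\Lambda^{-2}$. So \eqref{e:heinz} with $P=\Lambda^{-2}$ gives
$\|\Lambda^{-1}Zx\|\le c\|\Lambda^{-1}x\|$. Thus $\Lambda^{-1}Z=Y\Lambda^{-1}$ with $\|Y\|\le c$. This means that
$XJ_1=\Lambda^{-1}Y\Lambda^{-1}$, and \eqref{e:Y} follows.

Take $X=R_1(\mu)$, so that $X^\adj=R_1(\ol\mu)$. By \eqref{e:comm} and \eqref{e:Y}, $R_2(\mu)$ is bounded on
$\dom T^\adj$ in the norm of $\calK_2$. As $S_2$ is closed by Theorem \ref{t:sa}, it follows that $S_2-\mu$ is onto
$\calK_2$. (This step is as in \cite[Lemma 3.2(d)]{adp}, where closedness is assumed.) By Corollary \ref{c:main},
$S_2$ is definitizable over $\Omega$ in $\calK_2$.

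Now $G=T^\adj R_2(\mu)$ is bounded on $\calK_2$ and extends $R_1(\mu)T^\adj$. So $G=\Lambda^{-1}YC^*J_2$. For
$x\in\dom T$, formula \eqref{e:inter} gives $GTx=S_1R_1(\mu)x$, whence $x=GTx-\mu R_1(\mu)x\in\dom\Lambda$.

(ii) By (i), in both directions we may assume that $S_2$ is definitizable over $\Omega$ in $\calK_2$. Choose $r$
and signs $\eps_\pm$ for $S_1$ as above. By Proposition \ref{p:sign} the same $r$ serves for $S_2$, with signs
$\eps_+$ and $-\eps_-$. Denote the spectral projections of $S_1$ by $P_n^\pm,P_n,P_\infty$, and those of $S_2$ by
$Q_n^\pm$. The bounded operators $F$ and $G$ intertwine the two resolvents, and hence, by Stone's formula, the
projections. Therefore
\begin{equation}\label{e:PQ}
TP_n^\pm=Q_n^\pm T\ \text{ on }\dom S_1,\qquad T^\adj Q_n^\pm=P_n^\pm T^\adj\ \text{ on }\dom S_2.
\end{equation}

Assume \eqref{e:kato}. If $\eps_+=-\eps_-$, then infinity is not a critical point of $S_2$. If $\eps_+=\eps_-$,
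then $\sup_n\|P_n^\pm\|<\infty$ by Lemma \ref{l:core}. The operator $X:=(S_1|P_\infty\calK_1)^{-1}P_n^\pm$ satisfies
$X^\adj=X$, and $\|\Lambda^2X\|\le\|X\|+\|P_n^\pm\|$ is bounded independently of $n$. For $y\in\dom S_2$ write
$Q_n^\pm y=S_2w$ with $w\in Q_n^\pm\calK_2$. By \eqref{e:PQ} we have $T^\adj w\in P_n^\pm\calK_1$ and
$$
TXT^\adj y=TXT^\adj Q_n^\pm y=TXS_1T^\adj w=TT^\adj w=Q_n^\pm y.
$$
So \eqref{e:Y} shows that $\sup_n\|Q_n^\pm\|<\infty$.

Conversely, let $\|Q_n^\pm\|\le c$ for all $n$. The operator $J_2Q_n^\pm$ is selfadjoint and semidefinite in the
Hilbert space $\calK_2$. Hence $\|y\|^2\le c\,|[y,y]|$ for $y\in Q_n^\pm\calK_2$. Let $x\in P_n\calK_1$ and
$x_\pm:=P_n^\pm x$. By \eqref{e:PQ} we have $Tx_\pm\in Q_n^\pm\calK_2$, and so
\begin{equation}\label{e:Tx}
\|Tx\|^2\le2c\,\big(|[S_1x_+,x_+]|+|[S_1x_-,x_-]|\big).
\end{equation}
If $\eps_+=-\eps_-$, the two numbers $[S_1x_\pm,x_\pm]=[Tx_\pm,Tx_\pm]$ have the same sign. Then the sum in
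\eqref{e:Tx} equals $|[S_1x,x]|\le\|\Lambda x\|^2$.

If $\eps_+=\eps_-$, then $\|P_n^\pm\|\le c'$ for all $n$, by Lemma \ref{l:core}. The operator
$H:=J_1S_1P_n^\pm$ is bounded and selfadjoint in the Hilbert space $\calK_1$. So the norm of
$\Lambda^{-1}H\Lambda^{-1}$ is its spectral radius, which equals that of
$H\Lambda^{-2}=J_1P_n^\pm S_1\Lambda^{-2}$ and is at most $c'$. Thus
$|[S_1x_\pm,x_\pm]|=|(Hx,x)|\le c'\|\Lambda x\|^2$.

In both cases $\|Tx\|\le c''\|\Lambda x\|$ on $\calL=\bigcup_nP_n\calK_1$. The operators $T(I-P_\infty)$ and
$\Lambda(I-P_\infty)$ are bounded, so such an estimate holds on $\calL+(I-P_\infty)\calK_1$. By Lemma \ref{l:core}
this is a core for $S_1$, and hence for $\Lambda$. As $T$ is closed, \eqref{e:kato} follows.
\end{proof}

\begin{rem}
The exponent $\frac12$ in Theorem \ref{t:infty}(i) cannot be increased. Let $S\ge I$ be an unbounded selfadjoint
operator in a Hilbert space $\calK_1$, and let $\frac12<\theta\le1$. Equip $\calK_2=\calK_1\times\calK_1$ with
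\eqref{e:flip}, and put $Tx:=(\frac12S^\theta x,S^{1-\theta}x)$ on $\dom S^\theta$. Then $T$ is closed, and
$T^\adj T$ is a symmetric extension of $S$, so $T^\adj T=S$. If $\rho(TT^\adj)$ were non-empty, then $TT^\adj$
would be definitizable and have no negative spectrum. Infinity would then not be a critical point, and Theorem
\ref{t:infty}(ii) would give $\dom S^{1/2}\subset\dom S^\theta$, which is false. Hence $\sigma(TT^\adj)=\C$.
\end{rem}

Our final example shows that the increase of the order in Theorem \ref{t:main} does occur, both at zero and at
infinity. Its second part, which is of a familiar kind (cf.\ \cite{gkmv}), also shows that \eqref{e:kato} is
strictly stronger than (t2).

\begin{ex}
Let $m\ge1$ be an integer. On the space with basis $e_0,\dots,e_{2m}$ put $[e_i,e_j]:=\delta_{i+j,2m}$. The shift
$N$, given by $Ne_i=e_{i+1}$ for $i<2m$ and $Ne_{2m}=0$, is selfadjoint. Let $\calK_1$ and $\calK_2$ be spanned by
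the basis vectors with odd and even indices, respectively, and let $T:=N|\calK_1$. Then $T^\adj=N|\calK_2$. So
$T^\adj T$ and $TT^\adj$ are nilpotent Jordan blocks of sizes $m$ and $m+1$, and these are the exact orders of their
resolvents near zero.

Next, let $\calK_1$ be the Hilbert space $\ell^2(\C^2)$, and let $\calK_2$ be the Krein space of Example
\ref{e:one}. With maximal domains we have
$$
T:=\bigoplus_{n\ge1}\begin{pmatrix}n&0\\0&1\end{pmatrix},\qquad
T^\adj T=\bigoplus_{n\ge1}\begin{pmatrix}0&n\\n&0\end{pmatrix},\qquad
TT^\adj=\bigoplus_{n\ge1}\begin{pmatrix}0&n^2\\1&0\end{pmatrix}.
$$
The operator $T^\adj T$ is selfadjoint in a Hilbert space, so its resolvent has order one. Since $T$ is
surjective, $TT^\adj$ is definitizable over $\ol\C$ by Corollary \ref{c:main}. The $n$-th block of
$(TT^\adj-in)^{-1}$ has an entry equal to $\frac12$, so the order near infinity is exactly two. Condition
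\eqref{e:kato} fails, and by Theorem \ref{t:infty} infinity is a singular critical point of $TT^\adj$.
\end{ex}

\end{document}
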